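\documentclass{amsart}

\title{Corestrictions of Cyclic Algebras and the Full Brauer Group of an Elliptic Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{cor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\newcommand{\Brc}{\Br_{\mathrm{cyc}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
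\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kbar}{\overline{k}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\begin{abstract}
We give explicit generators for the entire Brauer group of any curve of genus one over a number field. Modulo constants, every class is a sum of corestrictions of cyclic algebras formed from an \'etale cyclic cover of the curve and a scalar. There is no hypothesis on the order of the class, on roots of unity, or on torsion points. The same holds over all local and global fields, away from the characteristic. For curves of any genus over a number field we prove a local-global principle for such expressions, up to a bounded multiple which is $1$ when the Galois image is open. Finally, we show that over complex function fields the description fails for $p^2$-torsion in genus one and for $p$-torsion in every higher genus, for every prime $p$.
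\end{abstract}

\maketitle

\section{Introduction}

To use a Brauer class on a variety, for instance in the obstruction of Manin \cite{Manin}, one has to evaluate it at points. This is easy for a cyclic algebra, and hence also for a corestriction of a cyclic algebra. The Merkurjev--Suslin theorem \cite{MS} guarantees that, in the presence of roots of unity, every class is a sum of cyclic algebras over the function field. However, it does not say which ones are needed, and they are usually ramified. For curves there is a natural supply of unramified cyclic algebras, coming from the torsion of the Jacobian. This paper asks whether these account for the whole Brauer group.

Let $E$ be an elliptic curve over a field $k$. If the $n$-torsion of $E$ is $k$-rational, then the $n$-torsion of $\Br(E)/\Br(k)$ is generated by symbol algebras $(a,t_P)_n$, where $a\in k^\times$ and $t_P$ has divisor $n(P)-n(0)$; see \cite[Chapter 4]{Sk} and \cite[Remark 6.3]{CRR}. Without this hypothesis, Chernousov and Guletskii \cite{CG} described the $2$-torsion. Ure \cite{Ure} treated the $q$-torsion for odd primes $q$ when $\mu_q\subset k$, using corestrictions of symbol algebras with a constant slot, and her bounds on the number of symbols were improved in \cite{ACMU}. Creutz and Viray \cite{CV} studied similar generators for the $2$-torsion on hyperelliptic curves. All of these results require either rational torsion or prime order. We remove both restrictions over local and global fields, and we show that this cannot be done over arbitrary fields.

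Let $X$ be a curve over $k$, let $k'/k$ be a finite separable extension, and let $N$ be invertible in $k$. An \'etale cyclic cover $\xi\in H^1(X_{k'},\Z/N\Z)$ and a scalar $a\in k'^\times$ define a cyclic Azumaya algebra $(\xi,a)$ on $X_{k'}$. Denote by
$$\Brc(X)\subset \Br(X)$$
the subgroup generated by the image of $\Br(k)$ and all the classes $\Cor_{k'/k}(\xi,a)$. If $X=E$ and $\mu_N\subset k'$, then the algebras $(\xi,a)$ are, modulo constants, the symbol algebras $(a,t_P)_N$.

\begin{thm}\label{thm:A}
Let $k$ be a local or global field and let $X$ be a curve of genus one over $k$. Every element of $\Br(X)$ whose order is invertible in $k$ lies in $\Brc(X)$. In particular, $\Br(X)=\Brc(X)$ if $k$ is a number field.
\end{thm}

The curve need not have a rational point. So the entire Brauer--Manin obstruction on a genus one curve over a number field is given by the algebras $\Cor(\xi,a)$. In higher genus we obtain a local-global principle.

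\begin{thm}\label{thm:B}
Let $X$ be a curve of genus $g\geq 1$ over a number field $k$, with points over every completion $k_v$. There is an integer $e\geq 1$ with the following property: if $\alpha\in\Br(X)$ maps into $\Brc(X_{k_v})$ for all $v$, then $e\alpha\in\Brc(X)$. If for every prime $p$ the Galois image on the $p$-adic Tate module of the Jacobian is open in $\GSp_{2g}(\Z_p)$, then one can take $e=1$.
\end{thm}

This applies in particular to all classes that come from the Tate--Shafarevich group of the Jacobian, and no finiteness conjecture is used. We prove the corresponding statement for every abelian variety (Theorem \ref{thm:AV}). Our last result shows that the arithmetic of $k$ is essential.

\begin{thm}\label{thm:C}
Let $p$ be a prime and $g\geq 1$. Put $n=p^2$ if $g=1$ and $n=p$ if $g\geq 2$. There are a finitely generated extension $k$ of $\C$, a curve $X$ of genus $g$ over $k$ with a rational point, and a class in $\Br(X)$ killed by $n$ that does not lie in $\Brc(X)$.
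\end{thm}

Thus prime torsion in genus one, the case considered in \cite{CG} and \cite{Ure}, is the limit of what these algebras can do over a general field, even if algebras of arbitrarily large degree are allowed (see also Remark \ref{rem:prime}).

We outline the proofs. Let $J$ be the Jacobian. The classes in $H^1(k,J[p^i])$ that cannot be reached by algebras of degree $p^i$ are measured by $H^1(k,\bS_i)$ for an explicit torus $\bS_i$. We do not show that this group vanishes. Instead we show that its elements die as $i$ grows. Over a local field, duality turns this into a fixed point theorem for groups of affine transformations of $\Z_p^2$. Over a global field, duality turns it into a statement about families of characters on the stabilizers of torsion points. We prove that statement using homotheties when the Galois image is open, and using the places above $p$ when there is complex multiplication.

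Several of the tools are borrowed. The tori $\bS_i$, and their use with generic torsors in Section \ref{sec:examples}, come from the theory of flasque resolutions of Colliot-Th\'el\`ene and Sansuc \cite{CTS77,CTS87}. Cocycles that are trivial on all cyclic subgroups, and their study by means of Lie algebras, go back to Tate and Serre \cite{Serre64}. They also govern local-global divisibility \cite{DZ,Creutz}, and the cocycle behind Theorem \ref{thm:C} is of the kind used there.

We also point out what is not proved. The degree $N$ of the algebras may exceed the order of the class, and we give no bound for it. In particular, we obtain no new bound on symbol length. We do not treat torsion of order divisible by the characteristic, and we do not determine $\Brc$ over local fields in genus at least two.\\

\noindent\textbf{Notation.}
Curves are smooth, projective and geometrically connected. For a field $k$ we write $\kbar$ for a separable closure, $G_k$ for the absolute Galois group, and $\overline X=X_{\kbar}$. The letter $p$ denotes a prime different from the characteristic of $k$, and $B\{p\}$ is the $p$-primary part of a torsion group $B$. We put $D=\Q_p/\Z_p$. Cohomology of profinite groups is continuous cohomology. Over a global field, $\Sha^j(k,-)$ is the subgroup of $H^j(k,-)$ of classes that vanish at every place.

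\section{The Generators}\label{sec:generators}

We first spell out Theorem \ref{thm:A} for an elliptic curve $E$ over $k$. For $i\geq1$ consider the finite Galois module
$$\Lambda_i=\Hom\left(\mu_{p^i},E[p^i]\right).$$
For $m\in\Lambda_i$ let $k(m)$ be its field of definition. There is a unique \'etale $\Z/p^i\Z$-cover $\xi_m$ of $E_{k(m)}$ of type $m$ that splits over the origin (see Section \ref{sec:background}). Letting $m$ run through representatives of the Galois orbits in $\Lambda_i$, define
$$\epsilon_i:\prod_m k(m)^\times\rightarrow \Br(E),\qquad (a_m)\mapsto\sum_m \Cor_{k(m)/k}(\xi_m,a_m).$$

\begin{cor}\label{cor:explicit}
If $k$ is a local or global field, then
$$\Br(E)\{p\}=\Br(k)\{p\}\oplus I,$$
where $I$ is the increasing union of the images of the maps $\epsilon_i$.
\end{cor}

The relations can be read off from Proposition \ref{prop:torus}. Up to sign, $\epsilon_i$ is a map $\delta_i:\prod_m k(m)^\times\to H^1(k,E[p^i])$ followed by $H^1(k,E[p^i])\to H^1(k,E)$. The kernel of $\delta_i$ is the image of the $k$-points of the torus $\bS_i$, and the kernel of the second map is $E(k)/p^iE(k)$.

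If $k$ contains a primitive $p^i$-th root of unity $\rho$, then $m$ is determined by the point $P=m(\rho)$. In that case $(\xi_m,a)$ is, up to sign, the symbol algebra $(a,t_P)_{p^i}$, with $t_P$ normalized so that $t_P\circ[p^i]$ is a $p^i$-th power. The corestrictions can then be expanded into symbols over $k(E)$ by the algorithm of Rosset and Tate \cite{RT}.

\section{Background}\label{sec:background}

\subsection{Brauer classes and torsors}

For an abelian variety $A$ over $k$, let
$$C(k,A)\subset H^1(k,A)$$
be the subgroup generated by the classes $\Cor_{k'/k}\varphi_*(a)$. Here $k'/k$ is finite separable, $N$ is invertible in $k$, $\varphi:\mu_N\to A_{k'}$ is a homomorphism, and $a\in k'^\times/(k'^\times)^N=H^1(k',\mu_N)$. Decomposing $\mu_N$ into primary parts shows that $C(k,A)\{p\}$ is generated by the classes with $N$ a power of $p$.

Let $X$ be a curve with Jacobian $J$. Since $\Br(\overline X)=0$, the Hochschild--Serre spectral sequence gives an exact sequence
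$$\Br(k)\rightarrow\Br(X)\xrightarrow{\ r\ }H^1(k,\Pic\overline X),$$
and $r$ commutes with corestriction. The map $H^1(k,J)\to H^1(k,\Pic\overline X)$ is surjective, and it is bijective if $X(k)\neq\emptyset$.

\begin{prop}\label{prop:dictionary}
Suppose that $X(k)\ne\emptyset$, or that $k$ is a local or global field. A class $\alpha\in\Br(X)$ lies in $\Brc(X)$ if and only if $r(\alpha)$ lies in the image of $C(k,J)$.
\end{prop}

\begin{proof}
The type of $\xi\in H^1(X_{k'},\Z/N\Z)$ is its image $\varphi$ in $H^1(\overline X,\Z/N\Z)=\Hom(\mu_N,J[N])$. By \cite[Theorem 4.1.1]{Sk} we have $r(\xi,a)=\pm\varphi_*(a)$. This gives one implication.

Conversely, let $\varphi:\mu_N\to J_{k'}$ be given, with $N$ a power of $p$. The obstruction to $\varphi$ being a type lies in $H^2(k',\Z/N\Z)$, and it vanishes if $X$ has a rational point. If $k$ is local or global, then $H^2(k',D)=0$ by a theorem of Tate \cite[\S6]{Serre77}, so the obstruction dies in $H^2(k',\Z/N'\Z)$ for some higher power $N'$ of $p$. This replaces $\varphi$ by its composition with the surjection $\mu_{N'}\to\mu_N$, which does not change $\varphi_*(a)$.
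\end{proof}

\subsection{A system of tori}

Let $A$ be an abelian variety over $k$ with dual $A^\vee$. Put
$$W=A[p^\infty],\qquad T=T_p(A^\vee),\qquad V=T\otimes\Q_p,\qquad \Lambda=\Hom(T,D),\qquad\Lambda_i=\Lambda[p^i].$$
The Weil pairing gives $A[p^i]=\Hom(T,\mu_{p^i})$, and so identifies $\Lambda_i$ with $\Hom(\mu_{p^i},A[p^i])$. Explicitly, $m\in\Lambda_i$ corresponds to the map $\varphi_m$ that sends $\zeta$ to $t\mapsto\zeta^{p^im(t)}$.

Let $P_i$ be the free abelian group on symbols $[m]$ for $m\in\Lambda_i$, and define $S_i$ by
\begin{equation}\label{eq:lattices}
0\rightarrow S_i\rightarrow P_i\rightarrow\Lambda_i\rightarrow0,\qquad [m]\mapsto m.
\end{equation}
Let $\bS_i$ and $\bP_i$ be the $k$-tori with these cocharacter lattices. Tensoring with $\kbar^\times$ gives an exact sequence
\begin{equation}\label{eq:tori}
0\rightarrow A[p^i]\rightarrow\bS_i\rightarrow\bP_i\rightarrow0,
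\end{equation}
in which $\varphi_m(\zeta)$ maps to $(p^i[m])\otimes\zeta$. This formula shows that the inclusion $\Lambda_i\subset\Lambda_{i+1}$ induces a map between the sequences (\ref{eq:tori}) which is the inclusion $A[p^i]\subset A[p^{i+1}]$ on the left. Over any extension $K$ of $k$, the torus $\bP_i$ is the product of the tori $\Res_{K(m)/K}\Gm$, where $m$ runs through representatives of the $G_K$-orbits.

Let $R(K)\subset H^1(K,W)$ be the subgroup generated by the classes $\Cor_{K'/K}\varphi_{m*}(a)$, for all $m\in\Lambda$, all finite separable $K'/K(m)$, and all $a\in K'^\times$. The surjection $H^1(K,W)\to H^1(K,A)\{p\}$ has kernel $A(K)\otimes D$, and it maps $R(K)$ onto $C(K,A)\{p\}$.

\begin{prop}\label{prop:torus}
There is an exact sequence
$$\bS_i(K)\rightarrow\prod_mK(m)^\times\xrightarrow{\ \delta_i\ }H^1(K,A[p^i])\rightarrow H^1(K,\bS_i)\rightarrow0,$$
where $\delta_i((a_m))=\sum_m\Cor_{K(m)/K}\varphi_{m*}(a_m)$. The group $R(K)$ is the increasing union of the images of the $\delta_i$ in $H^1(K,W)$, and
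$$H^1(K,W)/R(K)=\varinjlim_iH^1(K,\bS_i).$$
\end{prop}

\begin{proof}
The sequence comes from (\ref{eq:tori}) and Hilbert's Theorem 90. Over $K(m)$, the cocharacters $p^i[m]$ of $\bS_i$ and $[m]$ of $\bP_i$ map the Kummer sequence of $\Gm$ to (\ref{eq:tori}), inducing $\varphi_m$ on kernels. The point of $\bP_i(K)$ given by $a\in K(m)^\times$ is the norm of $[m](a)$. This proves the formula for $\delta_i$. The rest follows from $\Cor_{K'/K(m)}\varphi_{m*}(a)=\varphi_{m*}(N_{K'/K(m)}a)$ by passing to the limit.
\end{proof}

\begin{rem}\label{rem:prime}
For an elliptic curve $E$ over any field, $H^1(k,\bS_1)=0$. Indeed, this group is killed by $p$, so we may replace $k$ by an extension of degree prime to $p$. We may therefore assume that $G_k$ acts on $\Lambda_1\cong\F_p^2$ through a group of order dividing $p$. Every subgroup has trivial $H^1$ with values in $S_1$, because $[m]$ has the same stabilizer as $m$. Over a cyclic group, such a lattice is a summand of a permutation lattice, by the theorem of Endo and Miyata (see \cite{CTS77}). Hence the $p$-torsion of $\Br(E)$ always lies in $\Brc(E)$. This is a form of the generation statements in \cite{CG} and \cite{Ure}.
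\end{rem}

\subsection{Cocycles that are trivial on cyclic subgroups}

Let $U$ be a profinite group acting continuously on $T$. Denote by $H^1_*(U,T)$ the group of classes of cocycles $z$ with $z(\sigma)\in(\sigma-1)T$ for all $\sigma\in U$. Since $\Lambda^\sigma=\Hom(T/(\sigma-1)T,D)$, it is equivalent to require
\begin{equation}\label{eq:star}
m(z(\sigma))=0\quad\text{whenever }\sigma m=m.
\end{equation}
A cocycle $z$ defines an affine action $t\mapsto\sigma t+z(\sigma)$ of $U$ on $T$ and on $V$. Its class lies in $H^1_*(U,T)$ if and only if each element of $U$ has a fixed point in $T$, and it is zero if and only if there is a common fixed point in $T$.

\begin{lem}\label{lem:central}
If some central element of $U$ does not have the eigenvalue $1$ on $V$, then $H^1_*(U,T)=0$.
\end{lem}

\begin{proof}
Such an element has exactly one fixed point, which is therefore fixed by $U$.
\end{proof}

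\section{$k$ is a local field}\label{sec:local}

Throughout this section $k$ is a local field. Local duality \cite[Chapter I, \S2]{Milne} gives a perfect pairing between the discrete group $H^1(k,W)$ and the compact group $H^1(k,T)$.

\begin{lem}\label{lem:annihilator}
The annihilator of $R(k)$ is $H^1_*(G_k,T)$.
\end{lem}

\begin{proof}
Let $z$ be a cocycle with values in $T$. By the projection formula, its pairing with $\Cor_{k(m)/k}\varphi_{m*}(a)$ is, up to sign, the invariant of the cyclic algebra over $k(m)$ formed from $a$ and the character $\sigma\mapsto m(z(\sigma))$ of $G_{k(m)}$. This invariant vanishes for all $a$ exactly when the character is trivial. Now apply (\ref{eq:star}).
\end{proof}

If $k$ is archimedean, then $G_k$ is cyclic, and so $R(k)=H^1(k,W)$ for every $A$.

\subsection{Elliptic curves}

\begin{lem}\label{lem:affine}
Let $\Delta$ be a closed subgroup of the group $\Z_p^2\rtimes\GL_2(\Z_p)$ of affine transformations of $\Z_p^2$. Suppose that every element of $\Delta$ has a fixed point in $\Z_p^2$, and that the determinant takes infinitely many values on $\Delta$. Then $\Delta$ has a fixed point in $\Z_p^2$.
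\end{lem}

\begin{proof}
We first find a fixed point in $\Q_p^2$. The Lie algebra $\mathfrak g$ of $\Delta$ consists of affine vector fields on $\Q_p^2$. Each of them is a multiple of the logarithm of an element of $\Delta$ close to $1$, so each has a zero. In particular, taking linear parts embeds $\mathfrak g$ in $\mathfrak{gl}_2$. We claim that $\mathfrak g$ has a common zero.

If the image of $\mathfrak g$ contains the identity matrix, the corresponding vector field is central and has a unique zero, at which all the others vanish. Otherwise $\mathfrak g$ embeds in $\mathfrak{pgl}_2$. If $\dim\mathfrak g\leq1$ there is nothing to prove. If $\dim\mathfrak g=3$, then $\mathfrak g$ is simple and Whitehead's lemma applies. Suppose that $\dim\mathfrak g=2$. Then $\mathfrak g$ is not abelian, since the centralizer of a nonscalar matrix is two-dimensional and contains the identity. So $\mathfrak g$ has a basis $Y_1,Y_2$ with $[Y_2,Y_1]=Y_1$. The linear part of $Y_1$ is nilpotent and $Y_1$ has a zero. Moreover, $Y_2$ is tangent to the line of zeros of $Y_1$. In suitable affine coordinates we thus have
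$$Y_1=y\,\partial_x,\qquad Y_2=(ax+by+c)\,\partial_x+dy\,\partial_y,\qquad d-a=1.$$
If $a\neq0$, both fields vanish at $(-c/a,0)$. If $a=0$, then $d=1$, and any zero of $Y_2$ is a zero of $Y_1$. This proves the claim.

A common zero of $\mathfrak g$ is fixed by an open subgroup of $\Delta$. The barycenter $w$ of its finite orbit is then fixed by $\Delta$.

It remains to find an integral fixed point. Let $H\cong\Delta$ be the group of linear parts. If some element of $H$ does not have the eigenvalue $1$, then $w$ is its only fixed point, so $w\in\Z_p^2$. Otherwise the semisimplification of $\Q_p^2$ is $1\oplus\det$, by the Brauer--Nesbitt theorem. If $H$ fixes a vector $u\neq0$, then every nontrivial element of $\Delta$ has the same fixed line $w+\Q_pu$. This line meets $\Z_p^2$, and we are done.

In the remaining case, $H$ has no nonzero fixed vector, and in a suitable basis of $\Z_p^2$ it consists of matrices $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$. It is not abelian, for otherwise it would fix the $1$-eigenvector of an element with $a\ne1$. Hence there is a $\beta\neq0$ such that $H$ contains $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ for all $b\in\beta\Z_p$. Take an element whose determinant has infinite order. One of its positive powers has upper right entry in $\beta\Z_p$, so $H$ contains $\left(\begin{smallmatrix}a&0\\0&1\end{smallmatrix}\right)$ for some $a\neq1$. The elements of $\Delta$ above this matrix and above $\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$ have as fixed loci the two coordinate lines through $w$. Both lines meet $\Z_p^2$, so both coordinates of $w$ are integral.
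\end{proof}

\begin{prop}\label{prop:localE}
If $A$ is an elliptic curve, then $R(k)=H^1(k,W)$.
\end{prop}

\begin{proof}
We may assume that $k$ is not archimedean. The determinant of $T$ is the cyclotomic character, which has infinite image. Lemma \ref{lem:affine} gives $H^1_*(G_k,T)=0$, and we conclude by Lemma \ref{lem:annihilator}.
\end{proof}

\subsection{Abelian varieties}

In higher dimension we need only the classes of rational points.

\begin{prop}\label{prop:localA}
Let $A$ be an abelian variety over a local field $k$ of characteristic $0$. Then $A(k)\otimes D\subset R(k)$.
\end{prop}

\begin{proof}
The group $A(k)\otimes D$ is zero unless $k$ is a finite extension of $\Q_p$, so assume this. Let $z\in H^1_*(G_k,T)$, and let $V'$ be the corresponding extension of $\Q_p$ by $V$. We claim that $V'$ is a de Rham representation.

Let $\Delta$ be the image of $G_k$ in $\GL(V')$, let $\mathfrak g$ be its Lie algebra, and let $\mathbf G$ be its Zariski closure. The kernel of $\mathbf G\to\GL(V)$ is the group of translations by a subspace $V_0\subset V$. Since each element of $\Delta$ has a fixed point, $\Delta$ contains no nontrivial translation, and so $\mathfrak g\cap V_0=0$. The algebra $\Lie\mathbf G$ is the algebraic hull of $\mathfrak g$, and hence has the same derived algebra \cite[Corollary 7.9]{Borel}. It follows that $[\mathfrak g,V_0]\subset\mathfrak g\cap V_0=0$. Thus $V_0$ is fixed by an open subgroup of $G_k$. As $A^\vee$ has finitely many torsion points over each finite extension of $k$, we get $V_0=0$. Therefore $V$ is a faithful representation of $\mathbf G$, and $V'$ is a subquotient of a direct sum of tensor products of copies of $V$ and its dual. Since $V$ is de Rham, so is $V'$.

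By \cite[Example 3.11]{BK}, the de Rham classes in $H^1(k,V)$ form the $\Q_p$-span of the Kummer classes of points of $A^\vee(k)$. So a nonzero multiple of $z$ lies in the $\Z_p$-span of these classes. By Tate's duality for abelian varieties \cite[Chapter I, \S3]{Milne}, this multiple annihilates $A(k)\otimes D$. That group is divisible, so $z$ annihilates it as well. Now apply Lemma \ref{lem:annihilator}.
\end{proof}

\section{$k$ is a global field}\label{sec:global}

Now let $k$ be a global field. Denote by $H$ the image of $G_k$ in $\Aut(T)$, and by $H_v$ the image of a decomposition group at $v$. The group $H$ is a compact $p$-adic Lie group, so its open subgroups have finite $H^1$ with finite coefficients. By the Weil bounds, Frobenius elements at good places have no root of unity as an eigenvalue. Hence $T^U=0$ for every open subgroup $U$. By Chebotarev's theorem, the elements of $H$ with no root of unity as an eigenvalue are dense.

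A torsor under a torus has points over almost all completions. Proposition \ref{prop:torus} therefore gives
$$\Sigma:=\ker\Big(H^1(k,W)/R(k)\rightarrow\prod_vH^1(k_v,W)/R(k_v)\Big)=\varinjlim_i\Sha^1(k,\bS_i).$$

\begin{prop}\label{prop:global}\
\begin{enumerate}
\item[(a)] If $H$ contains the homothety $\lambda\in\Z_p^\times$, then $(\lambda-1)\Sigma=0$.
\item[(b)] If $H$ has an open abelian subgroup, and $H_v$ is open in $H$ for some $v$, then $\Sigma=0$.
\item[(c)] If $A$ is principally polarized and $H$ is open in $\GSp(T)$, then $\Sigma=0$.
\end{enumerate}
\end{prop}

\subsection{The dual of $\Sigma$}

Let $\cF_i$ be the module of all functions $\Lambda_i\to D$, and put $\cQ_i=\Hom(S_i,D)$. Dualizing (\ref{eq:lattices}) gives exact sequences
\begin{equation}\label{eq:dual}
0\rightarrow T/p^iT\rightarrow\cF_i\rightarrow\cQ_i\rightarrow0,
\end{equation}
which form an inverse system. By Tate's duality for tori \cite[Theorem I.4.20]{Milne}, the finite $p$-group $\Sha^1(k,\bS_i)$ is functorially dual to
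$$\Sha^2(k,\Hom(S_i,\Z))\{p\}=\Sha^1(k,\cQ_i).$$
So the dual of $\Sigma$ is $\varprojlim\Sha^1(k,\cQ_i)$.

Let $x=(x_i)$ be an element of this limit. By Chebotarev's theorem, $x_i$ is inflated from the image of $G_k$ in $\Aut(\Lambda_i)$, and it is trivial on each cyclic subgroup of that image. Here we use that inflation is injective on $H^1$. We may therefore view $x_i$ as an element of $H^1(H,\cQ_i)$ which is trivial on every $H_v$ and on every procyclic subgroup of $H$.

\begin{proof}[Proof of Proposition \ref{prop:global}(a)]
The permutation $[m]\mapsto[\lambda m]$ defines an automorphism of $\bS_i$ that restricts to multiplication by $\lambda$ on $A[p^i]$. By Proposition \ref{prop:torus} it acts as $\lambda$ on $H^1(k,\bS_i)$. On $\cQ_i$ it agrees with the action of a central element of $H$. So it acts trivially on $H^1(H,\cQ_i)$, and by duality on $\Sha^1(k,\bS_i)$.
\end{proof}

Let $U\subset H$ be an open subgroup, and write $U_m$ for the stabilizer of $m\in\Lambda$ in $U$. By Shapiro's lemma, an element $\chi$ of $\varprojlim H^1(U,\cF_i)$ is the same as a family of continuous characters
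$$\chi_m:U_m\rightarrow D\quad(m\in\Lambda),\qquad\chi_{\tau m}(\tau\sigma\tau^{-1})=\chi_m(\sigma)\quad(\tau\in U).$$
We call such a family a \emph{system} on $U$. A cocycle $z:U\to T$ gives the system $\chi_m(\sigma)=m(z(\sigma))$, which maps to zero in $\varprojlim H^1(U,\cQ_i)$.

\begin{lem}\label{lem:system}
Let $\chi$ be a system on $U$ that maps to the restriction of $x$. For each $\sigma\in U$ there is a $z_\sigma\in T$ such that
$$\chi_m(\sigma^j)=m\big((1+\sigma+\dots+\sigma^{j-1})z_\sigma\big)\qquad\text{for all }j\geq1\text{ and }m\in\Lambda^{\sigma^j}.$$
\end{lem}

\begin{proof}
The class $x_i$ is trivial on the closed subgroup generated by $\sigma$. By (\ref{eq:dual}), the $i$-th component of $\chi$ comes, on this subgroup, from a cocycle with values in $T/p^iT$. Any lift to $T$ of its value at $\sigma$ satisfies the required equations for $m\in\Lambda_i$. The lemma follows from the compactness of $T$.
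\end{proof}

\subsection{Restriction to an open subgroup}

\begin{lem}\label{lem:restriction}
Let $U$ be an open normal subgroup of $H$ with $H^1_*(U,T)=0$. If every $x_i$ is trivial on $U$, then $x=0$.
\end{lem}

\begin{proof}
By inflation-restriction, $x$ lies in $\varprojlim H^1(H/U,\cQ_i^U)$. From (\ref{eq:dual}) we get exact sequences
$$0\rightarrow(T/p^iT)^U\rightarrow\cF_i^U\rightarrow\cQ_i^U\rightarrow B_i\rightarrow0,$$
where $B_i$ is the kernel of $H^1(U,T/p^iT)\to H^1(U,\cF_i)$. The outer terms are finite. Their inverse limits are $T^U=0$ and, by (\ref{eq:star}), $H^1_*(U,T)=0$. So in both systems each term receives the zero map from some later term. Hence $\cF_i^U\to\cQ_i^U$ is an isomorphism of pro-objects of $H/U$-modules, and $x$ lifts to $\varprojlim H^1(H/U,\cF_i^U)$. In other words, $x$ comes from a system $\chi$ on $H$ such that each $\chi_m$ vanishes on $U_m$.

Let $\sigma\in H$ have no root of unity as an eigenvalue. Put $j=[H:U]$ and $\nu=1+\sigma+\dots+\sigma^{j-1}$. Since $\sigma^j\in U$, Lemma \ref{lem:system} shows that $\nu z_\sigma$ is killed by all $m\in\Lambda^{\sigma^j}$. Thus
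$$\nu z_\sigma\in(\sigma^j-1)T=\nu(\sigma-1)T.$$
The operator $\nu$ is injective, so $z_\sigma\in(\sigma-1)T$. Hence $\chi_m(\sigma)=0$ whenever $\sigma$ fixes $m$. Such elements $\sigma$ are dense in the open subgroup $H_m$, so $\chi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:global}(b)]
Choose an open normal abelian subgroup $U$ of $H$ contained in $H_v$. Every $x_i$ is trivial on $U$. By Lemma \ref{lem:central} we have $H^1_*(U,T)=0$, so Lemma \ref{lem:restriction} applies.
\end{proof}

\subsection{The Galois image is open}

Suppose that $A$ is principally polarized, so that $T$ carries a perfect alternating form $\langle\ ,\ \rangle$. For $b\geq1$ let $\Gamma_b$ be the kernel of reduction modulo $p^b$ on $\GSp(T)$. By a \emph{Lagrangian projector} we mean the projection $\pi$ onto $L$ along $L'$, for a decomposition $T=L\oplus L'$ into Lagrangian summands. For $s\in p^b\Z_p$ we have $1+s\pi\in\Gamma_b$.

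\begin{lem}\label{lem:generate}
The elements $1+s\pi$, with $s\in p^b\Z_p$ and $\pi$ a Lagrangian projector, generate a dense subgroup of $\Gamma_b$.
\end{lem}

\begin{proof}
For each $b'\geq b$ the quotient $\Gamma_{b'}/\Gamma_{b'+1}$ embeds in $\mathfrak{gsp}(T/pT)$. So it suffices to show that the Lagrangian projectors span this Lie algebra. Each has multiplier $1$. The subalgebra $\mathfrak{sp}(T/pT)$ is isomorphic to the space of symmetric bilinear forms, and is spanned by the maps $Y_u=\langle\,\cdot\,,u\rangle u$ with $u\in T$ primitive. Given $u$, choose $\pi$ with $u\in L$. Then $\pi+Y_u$ is again a Lagrangian projector.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:global}(c)]
We will show that $x$ is trivial on $U=\Gamma_c$ for some $c\geq2$ with $\Gamma_c\subset H$. This subgroup is normal in $H$ and contains a nontrivial homothety, so Lemmas \ref{lem:central} and \ref{lem:restriction} then give $x=0$.

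\emph{Step 1: lifting $x$ to a system.} The boundary maps of (\ref{eq:dual}) send $x$ to an element of $\varprojlim H^2(H,T/p^iT)=H^2(H,T)$. Since $H$ contains a nontrivial homothety, $H^*(H,V)=0$, and so $H^2(H,T)=H^1(H,V/T)$. As $V/T$ is discrete, our element dies on an open subgroup, which we take to be $U=\Gamma_c$. Then each $x_i|_U$ has a nonempty finite set of lifts to $H^1(U,\cF_i)$. Hence $x|_U$ comes from a system $\chi$ on $U$.

\emph{Step 2: normalization.} Let $\lambda\in U$ be the homothety $1+p^c$, and take $z_\lambda$ as in Lemma \ref{lem:system}. The cocycle $\sigma\mapsto p^{-c}(\sigma-1)z_\lambda$ on $U$ has values in $T$, and its value at $\lambda^j$ is $(1+\lambda+\dots+\lambda^{j-1})z_\lambda$. Subtract its system from $\chi$. The positive powers of $\lambda$ are dense in $1+p^c\Z_p$, so we now have:
\begin{enumerate}
\item[(i)] $\chi_m$ vanishes on all homotheties in $U_m$.
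\end{enumerate}
Lemma \ref{lem:system} applies to the new system as well, and gives:
\begin{enumerate}
\item[(ii)] for each $\sigma\in U$, the map $m\mapsto\chi_m(\sigma)$ is additive on $\Lambda^\sigma$.
\end{enumerate}
Since $\lambda$ is central, this map is unchanged when $m$ is multiplied by $1+p^c$. So it vanishes on $p^c\Lambda^\sigma$, and therefore:
\begin{enumerate}
\item[(iii)] $\chi_m(\sigma)=0$ if $m$ lies in a divisible subgroup of $\Lambda^\sigma$.
\end{enumerate}

\emph{Step 3: if $b\geq c$ and $m\in\Lambda_b$, then $\chi_m$ vanishes on $\Gamma_b$.} Let $\pi$ be a Lagrangian projector and $s\in p^b\Z_p$. Put $\sigma=1+s\pi$ and $\sigma'=1+s(1-\pi)$. Both lie in $\Gamma_b$, and $\sigma\sigma'$ is the homothety $1+s$. Write $m=m_1+m_2$ with $m_1=m\circ(1-\pi)$ and $m_2=m\circ\pi$. Both summands lie in $\Lambda_b$, so they are fixed by $\Gamma_b$. The divisible group $\Lambda\circ(1-\pi)$ is fixed by $\sigma$, and $\Lambda\circ\pi$ is fixed by $\sigma'$. By (iii) and (i),
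$$\chi_{m_1}(\sigma)=0\qquad\text{and}\qquad\chi_{m_2}(\sigma)=-\chi_{m_2}(\sigma')=0.$$
By (ii) we get $\chi_m(\sigma)=0$. Now use Lemma \ref{lem:generate}.

\emph{Step 4: $\chi=0$.} For $m\in\Lambda_c$, Step 3 gives $\chi_m=0$. Let $m$ have order $p^b$ with $b>c$, and write $m=p^{-b}\ell$ modulo $\Z_p$ for a primitive linear form $\ell$ on $T$. An element $\sigma\in U_m$ fixes $\ell$ modulo $p^b$. The stabilizer of $\ell$ in $\GSp(T)$ is smooth over $\Z_p$, because the orbit map has surjective differential. By Hensel's lemma, $\sigma=\sigma_1\sigma_2$ with $\sigma_1\ell=\ell$ and $\sigma_2\in\Gamma_b$. Both factors lie in $U_m$. We have $\chi_m(\sigma_2)=0$ by Step 3. We also have $\chi_m(\sigma_1)=0$ by (iii), since $\sigma_1$ fixes the image of $\Q_p\ell$ in $\Lambda$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:A} and Corollary \ref{cor:explicit}]
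Let $A=E$ be the Jacobian of $X$. By Propositions \ref{prop:dictionary} and \ref{prop:torus}, it suffices to prove that $R(k)=H^1(k,W)$ for each $p$. For local fields this is Proposition \ref{prop:localE}. For global fields it then remains to see that $\Sigma=0$.

Suppose that $k$ is a number field and $E$ has no complex multiplication over $\kbar$, or that $k$ is a function field and $E$ is not isotrivial. Then $H$ is open in $\GL_2(\Z_p)=\GSp(T)$. In the first case this is Serre's theorem \cite[Chapter IV]{Serre68}. In the second, $H$ contains an open subgroup of $\SL_2(\Z_p)$ by Igusa's theorem \cite{Igusa}, and its determinant has infinite image. So Proposition \ref{prop:global}(c) applies.

Suppose that $k$ is a number field and $E$ has complex multiplication. Then $H$ has dimension $2$ and has an open abelian subgroup. At a place $v$ above $p$ the curve has potentially good reduction, so the Lie algebra of $H_v$ contains a Cartan subalgebra of $\mathfrak{gl}_2$ \cite[Chapter IV, Appendix A.2]{Serre68}. Hence $H_v$ is open in $H$, and Proposition \ref{prop:global}(b) applies.

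Finally, suppose that $E$ is isotrivial over a function field. Then $H$ has an open subgroup isomorphic to $\Z_p$. A Frobenius element at a good place has infinite order, so Proposition \ref{prop:global}(b) applies again.
\end{proof}

\begin{thm}\label{thm:AV}
Let $A$ be an abelian variety over a number field $k$. The kernel of
$$H^1(k,A)/C(k,A)\rightarrow\prod_vH^1(k_v,A)/C(k_v,A)$$
is killed by an integer $e\geq1$. Its $p$-primary part is zero if $A$ is principally polarized and the $p$-adic Galois image is open in the group of symplectic similitudes. In particular, $C(k,A)$ contains a subgroup of finite index of $\Sha^1(k,A)$.
\end{thm}

\begin{proof}
Let $w\in H^1(k,A)\{p\}$ map into $C(k_v,A)$ for all $v$, and lift it to $u\in H^1(k,W)$. At each place, $u$ lies in $R(k_v)+A(k_v)\otimes D$, which is $R(k_v)$ by Proposition \ref{prop:localA}. So the $p$-primary part of the kernel is a quotient of $\Sigma$. The second assertion now follows from Proposition \ref{prop:global}(c).

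By a theorem of Serre \cite[Th\'eor\`eme 3]{Wint}, there is an integer $d\geq1$ such that, for every $p$, the group $H$ contains the homotheties $\lambda^d$ for all $\lambda\in\Z_p^\times$. Let $e_p$ be the least valuation of $\lambda^d-1$. Then $e_p=0$ unless $p-1$ divides $d$. By Proposition \ref{prop:global}(a) we may take $e=\prod_pp^{e_p}$. The last assertion follows because $\Sha^1(k,A)$ is a torsion group with finite $e$-torsion, so that its quotient by $e$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Lift $r(\alpha)$ to $w\in H^1(k,J)$. Since $X(k_v)\neq\emptyset$, Proposition \ref{prop:dictionary} shows that $w$ maps into $C(k_v,J)$ for every $v$. By Theorem \ref{thm:AV} we have $ew\in C(k,J)$. A second application of Proposition \ref{prop:dictionary} gives $e\alpha\in\Brc(X)$.
\end{proof}

\section{Examples over complex function fields}\label{sec:examples}

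In this section we prove Theorem \ref{thm:C}. Recall that $n=p^2$ if $g=1$ and $n=p$ if $g\geq2$.

\subsection{The curve}

Let $M=(\Z/n\Z)^{2g}$ with its standard symplectic form. We first construct subgroups $B\subset\Sp(M)$ and $L\subset M^B$, both isomorphic to $(\Z/p\Z)^2$, such that
\begin{equation}\label{eq:B}
[M:M^B]=p^2\qquad\text{and}\qquad(\sigma-1)M=L\ \text{ for all }\sigma\in B,\ \sigma\neq1.
\end{equation}

If $g=1$, identify $M/pM$ with $\F_{p^2}$. For $b\in\F_{p^2}$, the $\F_p$-linear map $Y_b:t\mapsto bt^p$ has trace zero, and it is invertible if $b\neq0$. Take $B=\{1+pY_b\}$ and $L=pM$.

If $g\geq2$, let $L$ be an isotropic plane and identify its dual $M/L^\perp$ with $\F_{p^2}$. The symmetric form $(t,t')\mapsto\operatorname{Tr}_{\F_{p^2}/\F_p}(btt')$ defines a map $Y_b:M/L^\perp\to L$, which is invertible if $b\neq0$. Take $B=\{1+Y_b\}$.

There is a pointed curve $X$ of genus $g$ over a finitely generated extension of $\C$ whose Jacobian $J$ has $p$-adic Galois image $\Sp_{2g}(\Z_p)$. One can take the generic Weierstrass curve if $g=1$ and the generic pointed curve if $g\geq2$, since the topological monodromy group is $\Sp_{2g}(\Z)$. Identify $J[n]$ with $M$. Let $k_0$ be the finite extension over which the Galois image is the full preimage of $B$.

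\begin{lem}\label{lem:y}
There is a class $y\in H^1(k_0,M)$ that is trivial on every procyclic subgroup of $G_{k_0}$ and has nonzero image in $H^1(k_0,J[p^\infty])$.
\end{lem}

\begin{proof}
There are $p^4$ homomorphisms $B\to L$, and each is a cocycle with values in $M$. By (\ref{eq:B}), each is trivial on cyclic subgroups, while there are only $p^2$ coboundaries. Inflate one that is not a coboundary to a cocycle $y$ on $G_{k_0}$. Suppose that $y(\sigma)=(\sigma-1)w$ for some $w\in J[p^\infty]$. Then $w$ is fixed by the kernel of $\Sp_{2g}(\Z_p)\to\Sp(M)$, which contains all transvections $1+n\langle\,\cdot\,,u\rangle u$. So $w\in M$, contrary to the choice of $y$.
\end{proof}

\subsection{The Brauer class}

Call a torus \emph{quasi-trivial} if its character lattice has a basis permuted by the Galois group. Embed $M$ in a quasi-trivial $k_0$-torus $Q$. This torus is the group of units of an \'etale algebra, so it is open in an affine space $\mathbb A$ on which it acts. Put
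$$k=k_0(Q/M),$$
and let $u\in H^1(k,M)$ be the class of the generic fiber of $Q\to Q/M$. Let $\alpha\in\Br(X_k)$ be the class that vanishes at the marked point and for which $r(\alpha)$ is the image of $u$ in $H^1(k,J)$. Then $n\alpha=0$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $\alpha\in\Brc(X_k)$. By Proposition \ref{prop:dictionary}, the image of $u$ in $H^1(k,J[p^\infty])$ lies in $R(k)+J(k)\otimes D$. We have $J(k)=J(k_0)$, since $Q/M$ is geometrically rational. By Proposition \ref{prop:torus} there is therefore an $i$, with $n\mid p^i$, such that the inclusion
$$\iota:M\subset J[p^i]\rightarrow\bS_i$$
sends $u$ to the class of an $\bS_i$-torsor $Z$ defined over $k_0$. This means that there is a rational map $f:Q\dashrightarrow Z$ over $k_0$ with $f(wq)=\iota(w)f(q)$ for $w\in M$.

We claim that $\iota$ factors through a quasi-trivial torus. Work over $\overline{k_0}$, and let $\Pi$ be the group of $M$-invariant divisors on $\mathbb A$. It is free on the set of $M$-orbits of prime divisors, which $G_{k_0}$ permutes with finite orbits. Each element of $\Pi$ is the divisor of a rational function that is unique up to a scalar, and $M$ acts on this function through a character. This defines an equivariant homomorphism $\Pi\to\Hom(M,\Gm)$. A character $\theta$ of $\bS_i$ defines an invertible function $\theta_Z$ on $Z$, unique up to a scalar, and $M$ acts on $\theta_Z\circ f$ through $\theta\circ\iota$. So the map on characters induced by $\iota$ factors equivariantly as
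$$\Hom(\bS_i,\Gm)\rightarrow\Pi\rightarrow\Hom(M,\Gm),$$
where the first map sends $\theta$ to the divisor of $\theta_Z\circ f$. Its image lies in the span of a finite Galois stable subset of the basis. Dually, $\iota$ factors as $M\to Q'\to\bS_i$ with $Q'$ quasi-trivial, as claimed.

Now pass to torsion points over $\overline{k_0}$. Since $k_0$ contains $\C$, the module $Q'_{\mathrm{tors}}$ is a direct sum of modules induced from the trivial module $\Q/\Z$. By Shapiro's lemma, a class in $H^1(k_0,Q'_{\mathrm{tors}})$ is a collection of characters of open subgroups. It is therefore zero if it is trivial on all procyclic subgroups. So the class $y$ of Lemma \ref{lem:y} dies in $H^1(k_0,Q'_{\mathrm{tors}})$, and hence in $H^1(k_0,(\bS_i)_{\mathrm{tors}})$. By (\ref{eq:tori}) we have an exact sequence
$$\bP_i(k_0)_{\mathrm{tors}}\rightarrow H^1(k_0,J[p^i])\rightarrow H^1\left(k_0,(\bS_i)_{\mathrm{tors}}\right).$$
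The group on the left is a sum of copies of $\Q/\Z$, and the group in the middle is killed by $p^i$. So the first map is zero. Thus $y$ vanishes in $H^1(k_0,J[p^i])$, which contradicts Lemma \ref{lem:y}.
\end{proof}

\end{document}
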